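\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\tp}{\widetilde\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\operatorname{\overline{co}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title[Rel-u.p.e of induced actions of countable groups]
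{Relative uniformly positive entropy of induced actions of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite group, let $\pi\colon(X,G)\to(Y,G)$ be a
non-injective factor map, and let $\tp\colon\M(X)\to\M(Y)$ be the induced map
on probability measures. For amenable $G$ we show that $\tp$ has relative
uniformly positive entropy of order $k$ exactly when $\pi$ has it and $Y$ is
fully supported. For naive entropy the theorem holds for every $G$, with a
combinatorial form of the support condition. In the amenable case we also
determine all relative IE-tuples and the relative topological Pinsker factor
of $\tp$. For sofic entropy the theorem characterizes amenability: every
nonamenable sofic group has a nontrivial action of zero sofic entropy whose
induced action has uniformly positive sofic entropy of all orders.
\end{abstract}

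\maketitle

\section{Introduction}

Uniformly positive entropy (u.p.e) is a topological counterpart of the
K-property, proposed by Blanchard \cite{B}. Huang and Ye \cite{HY} and Kerr and
Li \cite{KL07} described it, together with its higher order versions, through
combinatorial independence, and this led to the notion of IE-tuples. Relative
uniformly positive entropy (rel-u.p.e) and relative completely positive entropy
(rel-c.p.e) of factor maps were studied by Huang, Ye and Zhang \cite{HYZ}.

An action on a compact metric space $X$ induces an action on the space $\M(X)$
of Borel probability measures. The comparison of the two goes back to Bauer and
Sigmund \cite{BS}. Glasner and Weiss \cite{GW} proved that zero entropy passes
from $X$ to $\M(X)$, and Bernardes, Darji and Vermersch \cite{BDV} proved that
for $\Z$-actions u.p.e passes in both directions. Liu and Wei
\cite[Theorem 1.1]{LW} extended the latter result to a factor map
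$\pi\colon(X,G)\to(Y,G)$ under two hypotheses: $G$ is amenable and $Y$ is fully
supported.

Two later papers, both on amenable groups, are the closest to ours. Li and Liu
\cite[Theorem 1.1]{LL} showed that the IE-tuples of $\M(X)$ form the closed
convex hull of those of $X$. This settles the local theory when $Y$ is a point.
For general $Y$, Liu and Qiao \cite[Theorem 1.1(i)]{LQ} showed that zero
relative entropy passes to the induced factor map.

Here we determine the role of both hypotheses of Liu and Wei. Let $G$ be any
countably infinite discrete group. A \textbf{$G$-system} $(X,G)$ is an action of
$G$ by homeomorphisms on a nonempty compact metrizable space. Put
$$\M_n(X)=\Big\{\frac1n\sum_{i=1}^n\delta_{x_i}: x_1,\dots,x_n\in X\Big\}.$$
A factor map $\pi$ induces factor maps $\tp\colon\M(X)\to\M(Y)$ and
$\tp_n\colon\M_n(X)\to\M_n(Y)$. We define rel-u.p.e by means of naive entropy,
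which gives the usual notion when $G$ is amenable. The set $\IE_1(Y)$ below
always contains $\supp(Y)$, the union of the supports of the invariant measures,
and equals it when $G$ is amenable. Definitions are in Section \ref{s:pre}.

\begin{thm}\label{t:upe}
Let $G$ be a countably infinite group, $\pi\colon(X,G)\to(Y,G)$ a non-injective
factor map, and $k\ge2$. The following are equivalent:
\begin{enumerate}
\item $\pi$ has rel-u.p.e of order $k$, and $\IE_1(Y)=Y$;
\item $\tp_n$ has rel-u.p.e of order $k$ for some $n\ge2$;
\item $\tp_n$ has rel-u.p.e of order $k$ for every $n\in\N$;
\item $\tp$ has rel-u.p.e of order $k$.
\end{enumerate}
If $G$ is amenable, the same holds with rel-c.p.e in place of rel-u.p.e of
order $k$.
\end{thm}

If $\pi$ is injective, then all these maps have rel-u.p.e vacuously. So the
theorem of \cite{LW} holds for all countably infinite groups and all orders, and
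for amenable groups its support hypothesis is necessary. The condition on $Y$ in
(1) does not follow from the condition on $\pi$ (Example \ref{e:supp}).

For amenable groups we obtain a complete local description, with no assumption
on $\pi$. Write $\IE_k(\pi)\subseteq X^k$ for the set of IE-tuples relative to
$\pi$, and identify $x$ with $\delta_x$.

\begin{thm}\label{t:hull}
Let $G$ be amenable, $\pi\colon(X,G)\to(Y,G)$ a factor map, and $k,n\in\N$. Then
$\IE_k(\tp)$ is the closed convex hull of $\IE_k(\pi)$ in $\M(X)^k$, and
$\IE_k(\tp_n)$ is the set of averages of $n$ elements of $\IE_k(\pi)$.
\end{thm}

This contains the results of \cite{LL} and \cite{LQ} quoted above. It also
yields the relative topological Pinsker factor of $\tp$
(Theorem \ref{t:pinsker}). The proof does not need the main combinatorial lemma
of \cite{LL}. We use instead a partition of each fiber and Hoeffding's
inequality.

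For a sofic group with a sofic approximation sequence $\Sigma$, one may ask for
the same statements with the sofic entropy $h_\Sigma$. They fail for every
nonamenable sofic group, already when $Y$ is a point.

\begin{thm}\label{t:sofic}
Every countable nonamenable sofic group $G$ acts by automorphisms on a
nontrivial compact metrizable abelian group $X$ in such a way that, for every
$\Sigma$, one has $h_\Sigma(X,G)=0$ while $(\M(X),G)$ has $\Sigma$-u.p.e of all
orders.

Consequently, for a countably infinite sofic group $G$ and any $\Sigma$, the
following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item every $G$-system has $\Sigma$-u.p.e exactly when its induced system does;
\item for every $G$-system, $h_\Sigma(X,G)=0$ implies $h_\Sigma(\M(X),G)=0$.
\end{enumerate}
\end{thm}

The example exploits the growth of entropy under factor maps, discovered by
Ornstein and Weiss \cite{OW} and extended to all nonamenable groups in the work
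of Seward \cite{S} and Bowen \cite{Bo}. We borrow from \cite{Bo} the idea of
reaching zero entropy through an inverse limit. Our building block is a
quantitative form of a cellular automaton of Bartholdi \cite{Ba}.

We leave two points undecided for nonamenable groups. One is whether
$\Sigma$-u.p.e always passes from $X$ to $\M(X)$. The other is whether
Theorem \ref{t:hull} can hold for some such group; it fails for every group with
a nonabelian free subgroup (Example \ref{e:free}).

Section \ref{s:pre} contains the definitions and the partition lemma.
Theorems \ref{t:hull}, \ref{t:upe} and \ref{t:sofic} are proved in
Sections \ref{s:hull}, \ref{s:upe} and \ref{s:sofic}, respectively. The cellular
automaton is constructed in Appendix \ref{s:app}.

\section{Preliminaries}\label{s:pre}

We write $[n]=\{1,\dots,n\}$, $e$ for the identity of $G$, and $\F(G)$ for the
family of nonempty finite subsets of $G$. Throughout,
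$\pi\colon(X,G)\to(Y,G)$ is a factor map, that is, a continuous equivariant
surjection.

\subsection{Groups and shifts}
The group $G$ is \textbf{amenable} if it has a \textbf{F{\o}lner sequence}
$(F_n)$ in $\F(G)$, meaning that $|KF_n|/|F_n|\to1$ for all $K\in\F(G)$. If $G$
is not amenable, then some $S_0\in\F(G)$ satisfies $|S_0F|\ge2|F|$ for all
$F\in\F(G)$ (see \cite[Chapter 4]{KL16}).

The shift action on $A^G$ is $(gx)(h)=x(hg)$. Let $D\in\F(G)$ be symmetric with
$e\in D$. A set $S\subseteq G$ is \textbf{$D$-sparse} if $st^{-1}\notin D$ for
all distinct $s,t\in S$. A maximal $D$-sparse subset of $F$ has at least
$|F|/|D|$ elements.

\subsection{Induced systems}
The space $\M(X)$ carries the weak$^*$ topology and the push-forward action. We
write $\mu(f)=\int f\,d\mu$. For closed $K\subseteq X^k$ put
$$\co_nK=\Big\{\Big(\frac1n\sum_{i=1}^n\delta_{x^i_j}\Big)_{j\in[k]}:
\mathbf x^1,\dots,\mathbf x^n\in K\Big\},\qquad
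\cco K=\overline{\bigcup_{n}\co_nK}.$$
Then $\cco K$ is the closed convex hull of $K$ in $\M(X)^k$. It consists of the
tuples of marginals of the probability measures on $K$.

Let $R_k(\pi)$ be the set of $k$-tuples whose entries lie in one fiber of $\pi$,
and let $\Delta$ denote the diagonal of the product under consideration. We have
\begin{equation}\label{q:R}
R_k(\tp_n)=\co_nR_k(\pi),\qquad R_k(\tp)=\cco R_k(\pi).
\end{equation}
The first equality follows by reordering atoms. For the second, suppose that
$\mu_1,\dots,\mu_k$ have the same image $\nu$, and disintegrate
$\mu_j=\int\mu_{j,y}\,d\nu(y)$. Then
$\int\mu_{1,y}\times\dots\times\mu_{k,y}\,d\nu(y)$ is carried by $R_k(\pi)$ and
has marginals $\mu_1,\dots,\mu_k$. The reverse inclusion is clear.

\subsection{Independence and support}
Let $\V=(V_1,\dots,V_k)$ be a tuple of subsets of $X$, and put
$[\V]=V_1\times\dots\times V_k$. A set $C\subseteq X$ \textbf{shatters} a finite
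set $I\subseteq G$ if
$$C\cap\bigcap_{g\in I}g^{-1}V_{\tau(g)}\ne\emptyset
\quad\text{for all }\tau\in[k]^I.$$
In particular, $C$ shatters $\emptyset$ exactly when $C\neq\emptyset$. We call
$I$ \textbf{independent for $\V$ over $y$} if $\pi^{-1}(y)$ shatters $I$. Let
$\I_\V(F)$ be the largest size of a subset of $F$ which is independent over some
$y\in Y$. The \textbf{density} of $\V$ is
$$d(\V)=\inf_{F\in\F(G)}\I_\V(F)/|F|.$$
If $(F_n)$ is a F{\o}lner sequence, then
\begin{equation}\label{q:lim}
\lim_{n\to\infty}\I_\V(F_n)/|F_n|=d(\V).
\end{equation}
Indeed, independence passes to subsets and to right translates. Hence, for
$F\in\F(G)$ and independent $I\subseteq F_n$,
$$|F||I|=\sum_{s\in F^{-1}F_n}|Fs\cap I|\le|F^{-1}F_n|\,\I_\V(F).$$

We let $\IE_k(\pi)$ be the set of $\mathbf x\in X^k$ such that $d(\V)>0$ whenever
each $V_j$ is a neighbourhood of $x_j$. For trivial $Y$ these are the orbit
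IE-tuples of \cite{KL13}. The set $\IE_1(\pi)$ does not depend on $\pi$ and is
denoted by $\IE_1(X)$. The following facts are immediate.
\begin{itemize}
\item[(a)] $\IE_k(\pi)$ is a closed invariant subset of $R_k(\pi)$.
\item[(b)] $\IE_k(\pi)\subseteq\IE_1(X)^k$, and $(x,\dots,x)\in\IE_k(\pi)$ for
all $x\in\IE_1(X)$.
\item[(c)] $\pi(\IE_1(X))\subseteq\IE_1(Y)$. If $y\in\IE_1(Y)$ and
$\pi^{-1}(y)=\{x\}$, then $x\in\IE_1(X)$, because every neighbourhood of $x$
contains the preimage of a neighbourhood of $y$.
\end{itemize}
Integrating $\sum_{g\in F}1_V(gx)$ against an invariant measure shows that
$\supp(X)\subseteq\IE_1(X)$. Equality holds for amenable $G$
\cite[Chapter 12]{KL16}.

Our only combinatorial tool is the next lemma, a variant of
\cite[Lemma 3.3]{KL07}. Its proof uses the method of counting shattered sets
from Alon, Hanneke, Holzman and Moran \cite{AHHM}. See \cite{GMRT} for related
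applications of learning theory to dynamics.

\begin{lem}\label{l:part}
For all $k,m\in\N$ and $\eps>0$ there is $\delta>0$ with the following property.
Let $F\in\F(G)$, and let $\V^1,\dots,\V^m$ be $k$-tuples of subsets of $X$ with
$\I_{\V^l}(F)\le\delta|F|$ for all $l$. Then every fiber of $\pi$ has a
partition into at most $e^{\eps|F|}$ nonempty cells $C$, for each of which the
set
$$E(C)=\Big\{g\in F:(gC)^k\cap\bigcup_{l}[\V^l]\ne\emptyset\Big\}$$
has at most $\eps|F|$ elements.
\end{lem}

\begin{proof}
Replacing $\eps$ by $\eps/m$ and taking a common refinement, we reduce to one
tuple $\V$. We may assume $k\ge2$, since $(V_1)$ can be replaced by $(V_1,V_1)$.
Write $F=\{g_1,\dots,g_n\}$. For $0\le t\le n$ let $s_t(C)$ be the number of
subsets of $\{g_{t+1},\dots,g_n\}$ shattered by $C$. We claim that
\begin{equation}\label{q:count}
\sum_{j=1}^ks_t(C\cap g_t^{-1}V_j)\le(k-1)s_{t-1}(C).
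\end{equation}
Every set $I$ counted on the left is shattered by $C$. If it is counted $k$
times, then $C$ shatters $I\cup\{g_t\}$ as well. Since $k\le2(k-1)$, the claim
follows.

Start with the fiber $\pi^{-1}(y)$ as the only cell, and perform steps
$t=1,\dots,n$. At step $t$, for each cell $C$, use \eqref{q:count} to fix $j$
with
$$s_t(C\cap g_t^{-1}V_j)\le(1-1/k)s_{t-1}(C).$$
Split $C$ into $C\cap g_t^{-1}V_j$, which receives the mark $t$, and
$C\setminus g_t^{-1}V_j$. Discard empty cells. Marks are inherited at later
steps.

A final cell $C$ is determined by its set $M$ of marks. If $t\notin M$, then
$g_tC$ misses some $V_j$, so $|E(C)|\le|M|$. Put
$H(t)=-t\log t-(1-t)\log(1-t)$, and recall that
$\sum_{i\le tn}\binom ni\le e^{H(t)n}$ for $t\le1/2$. For $\delta\le 1/2$ we get
$$1=s_n(C)\le(1-1/k)^{|M|}s_0(\pi^{-1}(y))\le e^{-|M|/k+H(\delta)n}.$$
Thus $|M|\le kH(\delta)n$. If $kH(\delta)\le1/2$, there are therefore at most
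$e^{H(kH(\delta))n}$ cells. Any sufficiently small $\delta$ now works.
\end{proof}

\subsection{Relative uniformly positive entropy}
For a finite cover $\U$ of $X$ put $\U_F=\bigvee_{g\in F}g^{-1}\U$. Let
$N(\U|\pi)$ be the least $N$ such that each fiber is covered by $N$ members of
$\U$. In analogy with naive entropy \cite{Bu}, set
$$h_{\rm nv}(\U|\pi)=\inf_{F\in\F(G)}\frac1{|F|}\log N(\U_F|\pi).$$
For amenable $G$, the usual conditional entropy $h_{\rm top}(\U|\pi)$ is the
limit of the same expression along a F{\o}lner sequence.

\begin{lem}\label{l:ent}
Let $k\ge2$ and $\bigcap_jV_j=\emptyset$, and put
$\U=\{X\setminus V_j:j\in[k]\}$. Then $h_{\rm nv}(\U|\pi)>0$ if and only if
$d(\V)>0$. For amenable $G$ this is also equivalent to $h_{\rm top}(\U|\pi)>0$.
\end{lem}

\begin{proof}
Let $I\subseteq F$ be independent over $y$, and choose a witness
$x_\tau\in\pi^{-1}(y)$ for each $\tau\in[k]^I$. A member of $\U_F$ contains
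$x_\tau$ for at most $(k-1)^{|I|}$ maps $\tau$. So both entropies are at least
$d(\V)\log\frac k{k-1}$.

If $d(\V)=0$, then for every $\eps>0$ Lemma \ref{l:part} applies to some $F$. In
the amenable case it applies to $F_n$ for all large $n$, by \eqref{q:lim}. A cell
$C$ is covered by $k^{|E(C)|}$ members of $\U_F$, so
$\log N(\U_F|\pi)\le\eps(1+\log k)|F|$.
\end{proof}

An open cover $\{U_1,\dots,U_k\}$, with repetitions allowed, is
\textbf{non-dense-on-$\pi$-fiber} if some fiber is contained in none of the
$\overline{U_j}$. We say that $\pi$ has \textbf{rel-u.p.e of order $k$} if
$h_{\rm nv}(\U|\pi)>0$ for every such cover $\U$. By Lemma \ref{l:ent}, for
amenable $G$ and $k=2$ this is the property studied in \cite{LW}.

\begin{cor}\label{c:upe}
The map $\pi$ has rel-u.p.e of order $k$ if and only if
$R_k(\pi)\setminus\Delta\subseteq\IE_k(\pi)$.
\end{cor}

\begin{proof}
If $\mathbf x\in R_k(\pi)\setminus\Delta$, then the complements of small closed
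neighbourhoods of the $x_j$ form a non-dense-on-$\pi$-fiber open cover.
Conversely, given such a cover, choose points $x_j\notin\overline{U_j}$ in one
fiber. They are not all equal, and $X\setminus U_j$ is a neighbourhood of $x_j$.
In both cases apply Lemma \ref{l:ent}.
\end{proof}

\subsection{Sofic entropy}
We follow \cite{KL13}. A \textbf{sofic approximation sequence} is a sequence
$\Sigma=(\sigma_i\colon G\to\mathrm{Sym}(n_i))$ with $n_i\to\infty$ and the
following two properties. For $g,h\in G$, the proportion of $v\in[n_i]$ with
$\sigma_i(g)\sigma_i(h)v=\sigma_i(gh)v$ tends to $1$. For $g\ne h$, the
proportion with $\sigma_i(g)v\ne\sigma_i(h)v$ tends to $1$. The group is
\textbf{sofic} if it has such a sequence.

Fix a compatible metric $\rho\le1$ on $X$. For $\varphi,\psi\colon[n]\to X$ put
$\rho_2(\varphi,\psi)^2=\frac1n\sum_v\rho(\varphi(v),\psi(v))^2$. Let
$\Map(F,\delta,\sigma)$ be the set of $\varphi$ with
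$\rho_2(\varphi\circ\sigma(g),g\varphi)<\delta$ for all $g\in F$. Then
$$h_\Sigma(X,G)=\sup_{\eps>0}\inf_{F,\delta}\limsup_{i\to\infty}
\frac1{n_i}\log N_\eps(\Map(F,\delta,\sigma_i)),$$
where $N_\eps$ is the largest size of a $(\rho_2,\eps)$-separated subset.

The system has \textbf{$\Sigma$-u.p.e of order $k$} if for all nonempty open
$V_1,\dots,V_k$ there is $c>0$ with the following property. For all $F,\delta$
and infinitely many $i$, there is $J\subseteq[n_i]$ with $|J|\ge cn_i$ such that
for every $\tau\in[k]^J$ some $\varphi\in\Map(F,\delta,\sigma_i)$ satisfies
$\varphi(v)\in V_{\tau(v)}$ for all $v\in J$. We omit the order when $k=2$.

A nontrivial system with $\Sigma$-u.p.e has $h_\Sigma>0$. For amenable $G$,
$h_\Sigma$ is the usual entropy, and $\Sigma$-u.p.e means that every pair is an
IE-pair over the trivial factor \cite[Sections 2 and 4]{KL13}.

\section{$\IE_k(\tp)$ is the closed convex hull of $\IE_k(\pi)$}\label{s:hull}

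The first three statements of this section hold for every $G$. We begin with the
selection argument behind the product formula \cite[Theorem 3.3]{KL13}.

\begin{lem}\label{l:easy}
One has $\co_n\IE_k(\pi)\subseteq\IE_k(\tp_n)\subseteq\IE_k(\tp)$ for all $k$
and $n$. Hence $\cco\IE_k(\pi)\subseteq\IE_k(\tp)$.
\end{lem}

\begin{proof}
Only the first inclusion needs proof. Let
$\mathbf x^1,\dots,\mathbf x^n\in\IE_k(\pi)$, and let $\widetilde V_j$ be a
neighbourhood of $\frac1n\sum_i\delta_{x^i_j}$. Choose neighbourhoods $V^i_j$ of
$x^i_j$ such that $\frac1n\sum_i\delta_{z_i}\in\widetilde V_j$ whenever
$z_i\in V^i_j$ for all $i$. Put $\V^i=(V^i_1,\dots,V^i_k)$.

Given $F$, choose successively $F=I_0\supseteq I_1\supseteq\dots\supseteq I_n$
such that $|I_i|\ge d(\V^i)|I_{i-1}|$ and $I_i$ is independent for $\V^i$ over
some $y_i$. Averaging the witnesses shows that $I_n$ is independent for
$(\widetilde V_1,\dots,\widetilde V_k)$ over $\frac1n\sum_i\delta_{y_i}$. So this
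tuple has density at least $\prod_id(\V^i)>0$.
\end{proof}

The main step is that linear inequalities pass from $\pi$ to $\tp$.

\begin{prop}\label{p:key}
Let $f_1,\dots,f_k\in C(X)$ and $a\in\mathbb R$. Suppose that
$$\Big\{\mathbf x\in X^k:\sum_jf_j(x_j)>a\Big\}\subseteq\bigcup_{l=1}^m[\V^l],
\qquad\inf_{F\in\F(G)}\max_{l\in[m]}\frac{\I_{\V^l}(F)}{|F|}=0.$$
Then $\sum_j\mu_j(f_j)\le a$ for every $(\mu_1,\dots,\mu_k)\in\IE_k(\tp)$.
\end{prop}

\begin{proof}
After subtracting $a/k$ from each $f_j$ and rescaling, we have $a=0$ and
$\|f_j\|_\infty\le1$. Suppose that $\sum_j\mu_j(f_j)=2k\gamma>0$. The
neighbourhoods
$$\widetilde V_j=\{\mu\in\M(X):\mu(f_j)>\mu_j(f_j)-\gamma\}$$
have some density $c>0$ with respect to $\tp$.

Let $\eps>0$, and take $F$ to which Lemma \ref{l:part} applies. Choose
$I\subseteq F$ with $|I|\ge c|F|$ which is independent for
$(\widetilde V_1,\dots,\widetilde V_k)$ over some $\nu\in\M(Y)$. Let
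$\lambda_\tau\in\tp^{-1}(\nu)$ be a witness for $\tau\in[k]^I$. Define
$$\Psi_\tau(x)=\sum_{g\in I}f_{\tau(g)}(gx),\qquad
\psi_\tau(y)=\max_{x\in\pi^{-1}(y)}\Psi_\tau(x).$$
The function $\psi_\tau$ is upper semicontinuous, and
$$\int\psi_\tau\,d\nu\ge\lambda_\tau(\Psi_\tau)\ge
\sum_{g\in I}\big(\mu_{\tau(g)}(f_{\tau(g)})-\gamma\big).$$
Let $\E$ denote the uniform average over $\tau$. The right side has average
$\gamma|I|$. Hence there is $y\in Y$ with
\begin{equation}\label{q:lower}
\E\,\psi_\tau(y)\ge\gamma c|F|.
\end{equation}

Partition $\pi^{-1}(y)$ by Lemma \ref{l:part}. For each cell $C$ put
$$Z_C(\tau)=\sum_{g\in I}\sup_{x\in C}f_{\tau(g)}(gx),$$
so that $\psi_\tau(y)\le\max_CZ_C(\tau)$. The summands of $Z_C$ are independent
random variables with values in $[-1,1]$. If $g\in I\setminus E(C)$, then
$\sum_jf_j(x_j)\le0$ on $(gC)^k$. The $g$-th summand then has mean
$\frac1k\sum_j\sup_{gC}f_j\le0$. Thus $\E Z_C\le\eps|F|$.

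We finish with the standard bound for a maximum of subgaussian variables. By
Jensen's inequality and Hoeffding's lemma, for $t>0$,
$$\exp\big(t\,\E\max_CZ_C\big)\le\sum_C\E e^{tZ_C}
\le\exp\big((\eps+t\eps+t^2/2)|F|\big).$$
Taking $t=\sqrt{2\eps}$ and using \eqref{q:lower}, we get
$\gamma c\le\eps+\sqrt{2\eps}$. This is false for small $\eps$.
\end{proof}

\begin{cor}\label{c:dirac}
One has $\IE_k(\tp)\cap X^k=\IE_k(\pi)$. Moreover, every $\mu\in\IE_1(\M(X))$
satisfies $\supp\mu\subseteq\IE_1(X)$.
\end{cor}

\begin{proof}
Let $\mathbf x\notin\IE_k(\pi)$, and choose open $V_j\ni x_j$ with $d(\V)=0$.
Take continuous $f_j\colon X\to[0,1]$ with $f_j(x_j)=1$ and $f_j=0$ off $V_j$.
If $\sum_jf_j(z_j)>k-1$, then $\mathbf z\in[\V]$. Proposition \ref{p:key} with
$m=1$ gives $\sum_j\mu_j(f_j)\le k-1$ on $\IE_k(\tp)$. Thus
$\mathbf x\notin\IE_k(\tp)$, and Lemma \ref{l:easy} gives the other inclusion.
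For $k=1$ the inequality says that $\mu(f_1)=0$, so $x_1\notin\supp\mu$.
\end{proof}

When $G$ is amenable, \eqref{q:lim} shows that Lemma \ref{l:part} applies to
any finitely many tuples of density zero, with $F=F_n$ and $n$ large. This is
the only use of amenability in the rest of the section. The following lemma is a
relative form of the lifting property in \cite{KL07}.

\begin{lem}\label{l:lift}
Let $G$ be amenable. Let $\pi'\colon X'\to Y'$ and $q\colon X\to X'$ be factor
maps such that $q$ maps each fiber of $\pi$ onto a fiber of $\pi'$. Then
$q\times\dots\times q$ maps $\IE_k(\pi)$ onto $\IE_k(\pi')$.
\end{lem}

\begin{proof}
A tuple $\mathcal A$ of subsets of $X'$ has the same independent sets as
$q^{-1}\mathcal A$. So the image of $\IE_k(\pi)$ lies in $\IE_k(\pi')$.

Suppose that $\mathbf x'$ is not in the image. Cover the compact set
$\prod_jq^{-1}(x'_j)$ by finitely many open boxes $[\V^l]$ of density zero. They
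also cover $\prod_jq^{-1}A_j$ for suitable neighbourhoods $A_j$ of $x'_j$. Given
$\eps>0$, take $F$ to which Lemma \ref{l:part} applies. Let $I\subseteq F$ be
independent for $q^{-1}\mathcal A$ over $y$, and partition $\pi^{-1}(y)$.

For a cell $C$ and $g\in I\setminus E(C)$, the set $gC$ misses some $q^{-1}A_j$.
So the proportion of $\tau\in[k]^I$ having a witness in $C$ is at most
$e^{-(|I|-\eps|F|)/k}$. Summing over the cells gives $|I|\le(k+1)\eps|F|$. Hence
$d(\mathcal A)=0$ and $\mathbf x'\notin\IE_k(\pi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hull}]
Lemma \ref{l:easy} gives one inclusion in each assertion.

Let $(\mu_1,\dots,\mu_k)\notin\cco\IE_k(\pi)$. By the Hahn--Banach theorem there
are $f_j\in C(X)$ and $a<\sum_j\mu_j(f_j)$ such that the compact set
$\{\mathbf x:\sum_jf_j(x_j)\ge a\}$ misses $\IE_k(\pi)$. Cover this set by
finitely many open boxes of density zero. By \eqref{q:lim},
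Proposition \ref{p:key} applies, and $(\mu_1,\dots,\mu_k)\notin\IE_k(\tp)$.

Now consider the product map $\pi^{(n)}\colon X^n\to Y^n$. The averaging map
$X^n\to\M_n(X)$ sends fibers of $\pi^{(n)}$ onto fibers of $\tp_n$. By
Lemma \ref{l:lift}, each element of $\IE_k(\tp_n)$ lifts to $\IE_k(\pi^{(n)})$.
By the same lemma, the $n$ coordinate projections of the lift belong to
$\IE_k(\pi)$. Their average is the given element.
\end{proof}

Li and Rong \cite{LR} showed that orbit IE-pairs need not detect positive naive
entropy. A similar effect limits the scope of Theorem \ref{t:hull}.

\begin{exa}\label{e:free}
Suppose that $G$ contains a free group $\langle a,b\rangle$ of rank two. We
construct $\pi$ with $\IE_2(\pi)\subseteq\Delta$ and
$\IE_2(\tp)\not\subseteq\Delta$.

Fix representatives for the right cosets of $\langle a,b\rangle$, and write each
$g\in G$ as a reduced word times a representative. Put $c(g)=0$ if the word
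begins with $a^{\pm1}$, and $c(g)=1$ otherwise. Let $\Xi$ be the orbit closure of
$c$ in $(\Z/2)^G$. For each $\xi\in\Xi$ there is at most one $i$ with
$\xi(b^i)=0$, and at most one $i$ with $\xi(a^i)=1$.

Let finite symmetric sets $D_m\ni e$ increase to $G$. Let $Y_m$ be the compact
space of triples $(\xi,S,t)$, where $\xi\in\Xi$, $S$ is $D_m$-sparse and
$t\in\Z/2$. The action is $g(\xi,S,t)=(g\xi,Sg^{-1},t)$. Let
$Y=\{\infty\}\cup\bigsqcup_mY_m$ be the one-point compactification. Define a
subsystem $X$ of $Y\times(\{0\}\cup(\Z/2\times[2]))^G$ by its fibers over $Y$.
Over $\infty$ take all $w$ with at most one nonzero entry. Over $(\xi,S,t)$ take
all $w$ which vanish off $S$ and satisfy
$$w(g)\in\{(t,1),(t+\xi(g),2)\}\qquad(g\in S).$$

After a translation, two distinct points of a fiber have distinct symbols
$\alpha,\beta$ at $e$. Let $I$ be independent for the two corresponding
cylinders, with $|I|\ge2$. The base point is then some $(\xi,S,t)$, and on $I$
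the function $\xi$ equals a constant determined by $\alpha$ and $\beta$. Testing
with $F=\{a,\dots,a^n\}$ or $F=\{b,\dots,b^n\}$ shows that the density is zero.
So $\IE_2(\pi)\subseteq\Delta$.

Let $z_{t,j}$ be the point over $\infty$ with symbol $(t,j)$ at $e$, and put
$\mu_j=\frac12(\delta_{z_{0,j}}+\delta_{z_{1,j}})$. Fix neighbourhoods of $\mu_1$
and $\mu_2$. For a finite $D_m$-sparse $S$ and $\tau\in[2]^S$, let $x_t$ be the
point over $(c,S,t)\in Y_m$ whose symbol at each $s\in S$ has second entry
$\tau(s)$. If $m$ is large, then $\frac12(\delta_{sx_0}+\delta_{sx_1})$ lies in
the given neighbourhood of $\mu_{\tau(s)}$ for all such $S,\tau,s$. Thus $S$ is
independent over $\frac12\sum_t\delta_{(c,S,t)}$, and the density is at least
$1/|D_m|$. Hence $(\mu_1,\mu_2)\in\IE_2(\tp)\setminus\Delta$.
\end{exa}

\section{$\tp$ has rel-u.p.e if and only if $\pi$ does and $\IE_1(Y)=Y$}
\label{s:upe}

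\begin{proof}[Proof of Theorem \ref{t:upe} for rel-u.p.e]
We use Corollary \ref{c:upe} throughout.

$(1)\Rightarrow(3),(4)$. If the fiber through $x$ has more than one point, then
$x$ is an entry of a tuple in $\IE_k(\pi)$, so $x\in\IE_1(X)$ by (b). Otherwise
$x\in\IE_1(X)$ by (c). Thus $\IE_1(X)=X$, and (b) gives $\IE_k(\pi)=R_k(\pi)$.
Lemma \ref{l:easy} and \eqref{q:R} now give $\IE_k(\tp_n)=R_k(\tp_n)$ and
$\IE_k(\tp)=R_k(\tp)$.

Clearly (3) implies (2). It remains to deduce (1) from either (2) or (4). In
both cases there is $n\ge2$ with
$$R_k(\tp_n)\setminus\Delta\subseteq\IE_k(\tp).$$
Since $X\subseteq\M_n(X)$, Corollary \ref{c:dirac} shows that $\pi$ has
rel-u.p.e of order $k$. Choose $u\ne v$ with $\pi(u)=\pi(v)$. For any $x\in X$
the measures
\begin{equation}\label{q:test}
\mu=\frac1n\delta_u+\frac{n-1}n\delta_x,\qquad
\mu'=\frac1n\delta_v+\frac{n-1}n\delta_x
\end{equation}
are distinct and lie in one fiber of $\tp_n$. So
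$(\mu,\mu',\dots,\mu')\in\IE_k(\tp)$, and $\mu\in\IE_1(\M(X))$ by (b).
Corollary \ref{c:dirac} gives $x\in\IE_1(X)$. Hence $\IE_1(Y)=Y$ by (c).
\end{proof}

\begin{exa}\label{e:supp}
Let $W=G\cup\{\infty\}$ be the one-point compactification, with the translation
action. Let $\pi\colon\{0,1\}^G\sqcup W\to\{*\}\sqcup W$ collapse the full
shift. Sufficiently sparse sets are independent for any given tuple of
cylinders, so $\pi$ has rel-u.p.e of all orders. But $\IE_1(W)=\{\infty\}$.
Therefore neither $\tp$ nor any $\tp_n$ with $n\ge2$ has rel-u.p.e.
\end{exa}

For the rest of this section $G$ is amenable. The relative entropy of $\pi$ is
the supremum of $h_{\rm top}(\U|\pi)$ over finite open covers $\U$. We say that
$\pi$ has \textbf{rel-c.p.e} if, in every factorization $X\to Z\to Y$ of $\pi$
into factor maps, the map $Z\to Y$ is injective or has positive relative entropy.

The relative entropy is zero exactly when $\IE_2(\pi)\subseteq\Delta$. One
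direction follows from Lemma \ref{l:ent}. For the other, given $\U$, choose
$\eta>0$ such that every set of diameter at most $\eta$ lies in a member of
$\U$. Cover the set of pairs at distance at least $\eta$ by finitely many boxes
of density zero. Lemma \ref{l:part} then gives
$\log N(\U_{F_n}|\pi)\le\eps(1+\log|\U|)|F_n|$ for large $n$.

Let $P(\pi)\subseteq R_2(\pi)$ be the smallest closed equivalence relation
containing $\IE_2(\pi)$. It is invariant. By Lemma \ref{l:lift}, $X/P(\pi)$ is
the largest intermediate factor of zero entropy relative to $Y$, that is, the
\textbf{relative topological Pinsker factor} (compare \cite{LS,HYZ}). So $\pi$
has rel-c.p.e exactly when $P(\pi)=R_2(\pi)$.

\begin{thm}\label{t:pinsker}
Let $G$ be amenable, and put $P_0=P(\pi)\cap\supp(X)^2$. Then
$$P(\tp_n)=\Delta\cup\co_nP_0\quad(n\in\N),\qquad P(\tp)=\Delta\cup\cco P_0.$$
In particular, if $X$ is fully supported, then the relative topological Pinsker
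factor of $\tp$ is $\M(X/P(\pi))$.
\end{thm}

\begin{proof}
Applying \eqref{q:R} to the quotient map $\supp(X)\to\supp(X)/P_0$ shows that
both right sides are closed equivalence relations. Since
$\IE_2(\pi)\subseteq P_0$, they contain the left sides by Theorem \ref{t:hull}.

Conversely, fix $z_2,\dots,z_n\in\supp(X)$ and put
$\lambda=\frac1n\sum_{i\ge2}\delta_{z_i}$. The set
$$\Big\{(u,v)\in X^2:\Big(\frac1n\delta_u+\lambda,\frac1n\delta_v+\lambda\Big)
\in P(\tp_n)\Big\}$$
is a closed equivalence relation. It contains $\IE_2(\pi)$ by (b) and
Lemma \ref{l:easy}, so it contains $P(\pi)$. Moving one atom at a time, we obtain
$\co_nP_0\subseteq P(\tp_n)\subseteq P(\tp)$. Taking the closure of the union
over $n$ gives $\cco P_0\subseteq P(\tp)$. The last assertion follows from
\eqref{q:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upe} for rel-c.p.e]
Assume (1). Since $R_2(\pi)=P(\pi)=\Delta\cup P_0$, every fiber with more than
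one point lies in $\supp(X)$. The other fibers do so by (c). Thus
$P_0=R_2(\pi)$, and Theorem \ref{t:pinsker} and \eqref{q:R} give (2), (3) and
(4).

Conversely, each of (2), (3) and (4) gives
$R_2(\tp_n)\setminus\Delta\subseteq\cco P_0$ for some $n\ge2$. Testing on Dirac
measures yields $P(\pi)=R_2(\pi)$. Testing on the pairs \eqref{q:test} yields
$\supp(X)=X$, and so $\supp(Y)=Y$.
\end{proof}

\section{The sofic analogue holds if and only if $G$ is amenable}\label{s:sofic}

Let $G$ be nonamenable. For a prime $p$ and $r\in\N$ put $\K=\Z/p\Z$ and
$B=(\K^r)^G$, and identify $B^a$ with $(\K^{ra})^G$. For finitely supported
$u\in B^a$, let $\supp u\subseteq G$ be its support and $|u|$ the number of its
nonzero scalar entries. Put $\langle u,x\rangle=\sum_gu(g)\cdot x(g)$. This
pairing identifies $B^a$ with the full algebraic dual of its subspace of finitely
supported elements.

A \textbf{linear automaton} is a map $\theta\colon B^a\to B^b$ of the form
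$(\theta x)(g)=\sum_{s\in A}L_sx(sg)$, where $A\in\F(G)$ and the $L_s$ are
matrices over $\K$. Its adjoint acts on finitely supported elements by
$$(\theta^*u)(h)=\sum_{s\in A}L_s^{T}u(s^{-1}h).$$
In particular $\supp\theta^*u\subseteq A\supp u$. We call $\theta$
\textbf{$c$-expanding} if $|\theta^*u|\ge c|u|$ for all $u$. If $c>0$, then
$\theta^*$ is injective, so $\theta$ is onto.

\begin{lem}\label{l:aut}
There are $p$ and $r$ such that for every $b\in\N$ there is a $2$-expanding
linear automaton $B\to B^b$.
\end{lem}

The proof is in Appendix \ref{s:app}. Fix these $p$ and $r$, and put $X_0=B$.
Suppose that $m\ge1$ and that a closed invariant subgroup $X_{m-1}\subseteq B^a$
has been defined. Choose a $2$-expanding automaton
$\theta=(\theta_1,\dots,\theta_m)\colon B\to(B^a)^m$, and set
\begin{equation}\label{q:tower}
X_m=\{(x,y_1,\dots,y_m)\in X_{m-1}\times B^m:
\theta_jy_l=\delta_{jl}x\text{ for all }j,l\in[m]\},
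\end{equation}
where $\delta_{jl}$ is the Kronecker symbol. The projection $X_m\to X_{m-1}$ is
onto because $\theta$ is. Let $X$ be the inverse limit, with projections
$q_m\colon X\to X_m$. It is a nontrivial compact metrizable abelian group on
which $G$ acts by automorphisms.

Each $X_m$ is the kernel of a $1$-expanding automaton $\Theta_m$. Indeed, take
$\Theta_0\colon B\to\{0\}$ and
$$\Theta_m(x,y_1,\dots,y_m)
=\big(\Theta_{m-1}x,(\theta_jy_l-\delta_{jl}x)_{j,l}\big).$$
Its adjoint sends $(u,(u_{jl}))$ to
$\big(\Theta_{m-1}^*u-\sum_lu_{ll},(\theta^*(u_{1l},\dots,u_{ml}))_l\big)$. By
induction, the number of nonzero entries of this element is at least
$$|u|-\sum_l|u_{ll}|+2\sum_{j,l}|u_{jl}|\ge|u|+\sum_{j,l}|u_{jl}|.$$

\begin{prop}\label{p:zero}
One has $h_\Sigma(X,G)=0$ for every sofic approximation sequence $\Sigma$.
\end{prop}

\begin{proof}
The fixed point $0$ gives $h_\Sigma\ge0$. Let $0<\eps<1$. For every large $m$
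there is $K\in\F(G)$ such that $\rho(x,x')\le\eps/2$ whenever $q_{m-1}(x)$ and
$q_{m-1}(x')$ agree on $K$. Fix such $m$ and $K$. Write the automata in
\eqref{q:tower} as $(\theta_jy)(g)=\sum_{s\in A}L_{j,s}y(sg)$, and put
$$F=K\cup A,\qquad\kappa=\frac{\eps^2}{8m|K|}.$$

The function $x\mapsto q_m(x)(e)$ is locally constant. By Chebyshev's inequality
there is $\delta>0$ such that, for every $\sigma\colon G\to\mathrm{Sym}(n)$ and
$\varphi\in\Map(F,\delta,\sigma)$, all but at most $\kappa n$ points $v$ satisfy
\begin{equation}\label{q:good}
q_m(\varphi(v))(g)=q_m(\varphi(\sigma(g)v))(e)\quad\text{for all }g\in F.
\end{equation}
Split the symbol at $e$ according to \eqref{q:tower}:
$$q_m(\varphi(v))(e)=(\alpha_\varphi(v),\beta_{\varphi,1}(v),\dots,
\beta_{\varphi,m}(v)),\qquad\beta_{\varphi,l}(v)\in\K^r.$$
For $\beta\colon[n]\to\K^r$ put
$(T_j\beta)(v)=\sum_{s\in A}L_{j,s}\beta(\sigma(s)v)$. By \eqref{q:tower} and
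\eqref{q:good},
\begin{equation}\label{q:decode}
T_j\beta_{\varphi,l}=\delta_{jl}\alpha_\varphi
\quad\text{outside a set of at most $\kappa n$ points}.
\end{equation}

Let $\mathcal E\subseteq\Map(F,\delta,\sigma)$ be $(\rho_2,\eps)$-separated.
Suppose that $\varphi\ne\psi$ in $\mathcal E$ and that
$\alpha_\varphi,\alpha_\psi$ differ at $\eta n$ points. By \eqref{q:good} and the
choice of $K$,
$$\eps^2\le\rho_2(\varphi,\psi)^2\le\eps^2/4+2\kappa+|K|\eta.$$
Hence $\eta\ge\eps^2/(2|K|)=4m\kappa$.

Now consider the map
$$\mathcal E^m\to(\K^r)^{[n]},\qquad
(\varphi_1,\dots,\varphi_m)\mapsto\beta=\sum_{l=1}^m\beta_{\varphi_l,l}.$$
By \eqref{q:decode} and linearity, $T_j\beta$ differs from $\alpha_{\varphi_j}$
at no more than $m\kappa n$ points. So $\beta$ determines each $\varphi_j$, and
the map is injective. It follows that $|\mathcal E|\le p^{rn/m}$. Since $p$ and
$r$ are fixed and $m$ is arbitrarily large, $h_\Sigma(X,G)=0$.
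\end{proof}

We next show that the Haar measure of $X_m$ can be conditioned, continuously and
equivariantly, on arbitrary patterns placed along a sparse set. Fix $k\in\N$.
Let $\Omega_D\subseteq\{0,1,\dots,k\}^G$ be the subshift of all $\omega$ for
which $S_\omega=\{s:\omega(s)\ne0\}$ is $D$-sparse.

\begin{lem}\label{l:pin}
Let $Z\subseteq B^a$ be the kernel of a $1$-expanding automaton $\Theta$, and let
$K\in\F(G)$. There is a finite symmetric set $D\ni e$ with the following
property. For all $z_1,\dots,z_k\in Z$ there is a continuous equivariant map
$\Phi\colon\Omega_D\to\M(Z)$ such that $\Phi(\omega)$ is carried by
$\{z:z|_K=z_j|_K\}$ whenever $\omega(e)=j\in[k]$.
\end{lem}

\begin{proof}
Choose a finite symmetric set $A\supseteq K\cup\{e\}$ such that
$\supp\Theta^*u\subseteq A\supp u$ for all $u$. Make $G$ a locally finite graph
by joining $g$ and $h$ when $gh^{-1}\in A^2$. Call $u\ne0$ connected if
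$\supp u$ is connected in this graph. The connected components of any $u$ have
disjointly supported images under $\Theta^*$. Put $R=ra|K|+1$ and $D=A^{4R}$.
For $\omega\in\Omega_D$, distinct points of $S_\omega$ are then at distance
greater than $2R$.

\smallskip
\textbf{Fact 1.} \emph{A pattern $w$ on a set $E\subseteq G$ extends to a point
of $Z$ if and only if $\langle\Theta^*u,w\rangle=0$ for every connected $u$ with
$\supp\Theta^*u\subseteq E$.}

Necessity is clear. If the condition holds for connected $u$, it holds for all
$u$ with $\supp\Theta^*u\subseteq E$, by splitting into components. There is then
a linear functional which vanishes on the image of $\Theta^*$ and equals
$\langle\cdot,w\rangle$ on the finitely supported elements with support in $E$.
This functional is the required point of $Z$.

\smallskip
\textbf{Fact 2.} \emph{Let $W\subseteq G$ be finite, and let $u$ be connected
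with $\supp\Theta^*u\subseteq W\cup KS_\omega$. Let $\ell$ be the number of
$s\in S_\omega$ for which $Ks$ meets $\supp\Theta^*u$. Then
$\ell\le\max(1,ra|W|)$, and $|u|$ is bounded independently of $u$ and $\omega$.}

By expansion,
\begin{equation}\label{q:weight}
|u|\le|\Theta^*u|\le ra(|W|+\ell|K|).
\end{equation}
Each of the $\ell$ points $s$ is within distance $1$ of $\supp u$. If
$\ell\ge2$, connectedness forces $\supp u$ to contain points at each of the
distances $1,\dots,R$ from each such $s$. The $R$-balls about these points $s$
are disjoint, so $|u|\ge\ell R$. With \eqref{q:weight} this gives
$\ell\le ra|W|$. The bound on $|u|$ now follows from \eqref{q:weight}.

\smallskip
Define
$$Z_\omega=\{z\in Z:(sz)|_K=z_{\omega(s)}|_K\text{ for all }s\in S_\omega\}.$$
The sets $Ks$, $s\in S_\omega$, are disjoint, so these conditions prescribe a
pattern $w_\omega$ on $KS_\omega$. Let $u$ be connected with
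$\supp\Theta^*u\subseteq KS_\omega$. By Fact 2 with $W=\emptyset$, this support
lies in a single set $Ks$. There $w_\omega$ agrees with
$s^{-1}z_{\omega(s)}\in Z$, so $\langle\Theta^*u,w_\omega\rangle=0$. By Fact 1,
$Z_\omega\ne\emptyset$.

Thus $Z_\omega$ is a coset of a closed subgroup of $Z$. Let $\Phi(\omega)$ be
the corresponding translate of the Haar probability measure of that subgroup.
Since $Z_{g\omega}=gZ_\omega$, the map $\Phi$ is equivariant.

It remains to prove continuity. The marginal of $\Phi(\omega)$ on $W\in\F(G)$ is
uniform on $Z_\omega|_W$. By Fact 1, a pattern $w$ on $W$ belongs to
$Z_\omega|_W$ exactly when it agrees with $w_\omega$ on $W\cap KS_\omega$ and
$$\langle\Theta^*u,w\cup w_\omega\rangle=0$$
for all connected $u$ with $\supp\Theta^*u\subseteq W\cup KS_\omega$. This
equation is automatic if $\supp\Theta^*u$ misses $W$. Otherwise $\supp u$ is a
connected set which meets $AW$ and has bounded size by Fact 2. All such $u$ lie
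in a finite set independent of $\omega$. Hence $Z_\omega|_W$ depends on only
finitely many coordinates of $\omega$.
\end{proof}

\begin{prop}\label{p:full}
The system $(\M(X),G)$ has $\Sigma$-u.p.e of all orders for every sofic
approximation sequence $\Sigma$.
\end{prop}

\begin{proof}
Let $\widetilde V_1,\dots,\widetilde V_k\subseteq\M(X)$ be nonempty and open. For
a suitable $N$, choose $\mu_j=\frac1N\sum_{t=1}^N\delta_{x^t_j}\in\widetilde V_j$.
There are $m$ and $K$ such that each $\widetilde V_j$ contains every measure with
the same image as $\mu_j$ under $x\mapsto q_m(x)|_K$.

Averaging $f\in C(X)$ over the cosets of $\ker q_m$ gives a function
$\bar f\in C(X_m)$. The formula $\iota(\mu)(f)=\mu(\bar f)$ defines a continuous
equivariant map $\iota\colon\M(X_m)\to\M(X)$, and $\iota(\mu)$ projects to $\mu$.
Take $D$ from Lemma \ref{l:pin} for $X_m$ and $K$. Let $\Phi_t$ be the map that
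the lemma gives for the points $q_m(x^t_1),\dots,q_m(x^t_k)$. Then
$$\Phi=\frac1N\sum_{t=1}^N\iota\circ\Phi_t\colon\Omega_D\to\M(X)$$
is continuous and equivariant, and $\Phi(\omega)\in\widetilde V_j$ whenever
$\omega(e)=j\in[k]$.

Write $\sigma=\sigma_i$ and $n=n_i$. Join distinct $v,v'\in[n]$ if
$\sigma(g)v=v'$ for some $g\in D$. This graph has degrees at most $2|D|$, so it
has a set $J$ of pairwise nonadjacent vertices with $|J|\ge n/(2|D|+1)$. Let
$\tau\in[k]^J$, and extend it by $0$ to $[n]$.

Given $F$ and $\delta$, take a large finite symmetric set
$E\supseteq F\cup\{e\}$. Call $v$ good if $g\mapsto\sigma(g)v$ is injective on
$E$ and $\sigma(g)\sigma(h)v=\sigma(gh)v$ for all $g,h\in E^2$. A good $v$
satisfies $\sigma(e)v=v$. For good $v$ put $\omega_v(g)=\tau(\sigma(g)v)$ on $E$
and $\omega_v=0$ off $E$. For the other $v$ put $\omega_v(e)=\tau(v)$ and
$\omega_v=0$ elsewhere. In both cases $\omega_v(e)=\tau(v)$, and
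$\omega_v\in\Omega_D$ by the choice of $J$.

If $g\in F$ and both $v$ and $\sigma(g)v$ are good, then $\omega_{\sigma(g)v}$
and $g\omega_v$ agree on $E\cap Eg^{-1}$. The proportion of good points tends to
$1$, and $\Phi$ is equivariant and uniformly continuous. So for large $E$, and
then for all large $i$ and all $\tau$, the map $\varphi(v)=\Phi(\omega_v)$
belongs to $\Map(F,\delta,\sigma_i)$. It satisfies
$\varphi(v)\in\widetilde V_{\tau(v)}$ on $J$. The constant $1/(2|D|+1)$ does not
depend on $F$ or $\delta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sofic}]
Propositions \ref{p:zero} and \ref{p:full} give the first assertion. The system
$X$ is nontrivial, so it does not have $\Sigma$-u.p.e, while
$h_\Sigma(\M(X),G)>0$. Thus (2) and (3) both fail for nonamenable $G$. For
amenable $G$ the sofic notions are the classical ones, and (2) and (3) follow
from Theorem \ref{t:hull} with $Y$ a point.
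\end{proof}

\appendix
\section{Proof of Lemma \ref{l:aut}}\label{s:app}

We adapt the construction of Bartholdi \cite{Ba}, which produces a map that is
injective on finitely supported configurations. We need a linear lower bound on
the number of nonzero entries of the image.

It suffices to find a $2$-expanding automaton $\theta\colon B\to B^2$. Applying
it coordinatewise gives $2$-expanding automata $B\to B^2\to\dots\to B^{2^t}$.
Following one of these by a coordinate projection onto $B^b$ only restricts the
adjoint to a coordinate subspace.

Take $S_0$ with $|S_0F|\ge2|F|$ for all $F$. Put $S=S_0^m$ and
$T=\lceil\log_2|S|\rceil+1$. Since $T$ grows at most linearly in $m$, we may fix
$m$ so that
\begin{equation}\label{q:exp}
|SF|\ge48T|F|\quad\text{for all }F\in\F(G).
\end{equation}

Form a random set $Q\subseteq S$ by choosing $t\in\{0,\dots,T-1\}$ uniformly and
then keeping each element independently with probability $q=2^{-t-1}$. Let
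$J\subseteq S$ have $j\ge1$ elements. For $t=\lceil\log_2j\rceil$ we have
$1/4<jq\le1/2$, and so
$$jq(1-q)^{j-1}\ge jq(1-jq)\ge1/8.$$
Hence $|Q\cap J|=1$ with probability at least $1/(8T)$. The law of $Q$ has
rational weights. So there is a list $Q_1,\dots,Q_r$ of subsets of $S$ such that
every nonempty $J\subseteq S$ satisfies $|Q_\lambda\cap J|=1$ for at least
$r/(8T)$ indices $\lambda$.

Choose a prime $p\ge r|S|$ and distinct elements $\alpha_{s,\lambda}\in\K$ for
$(s,\lambda)\in S\times[r]$. Identify $\K^{2r}$ with the space of polynomials of
degree less than $2r$. Define $\theta\colon B\to B^2$ through its adjoint:
$$(\theta^*u)(h)_\lambda=\sum_{s\in Q_\lambda}u(s^{-1}h)(\alpha_{s,\lambda}),
\qquad h\in G,\ \lambda\in[r].$$

Let $u\ne0$ and $F=\supp u$. For $h\in SF$ the set $J_h=\{s\in S:s^{-1}h\in F\}$
is nonempty. By \eqref{q:exp}, at least $6r|F|$ pairs $(h,\lambda)$ satisfy
$|Q_\lambda\cap J_h|=1$. For such a pair write $Q_\lambda\cap J_h=\{s\}$ and
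$g=s^{-1}h\in F$. Then
$$(\theta^*u)(h)_\lambda=u(g)(\alpha_{s,\lambda}),$$
and $(h,\lambda)$ is determined by $(g,\alpha_{s,\lambda})$. Each nonzero
polynomial $u(g)$ has fewer than $2r$ roots, so fewer than $2r|F|$ of these
entries vanish. Therefore $|\theta^*u|\ge4r|F|\ge2|u|$. \qed

\end{document}
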